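\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\Spi}{\mathrm{Spi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ethb}{\bar{\eth}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\fe}{f_{\mathrm e}}
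\newcommand{\fo}{f_{\mathrm o}}
\newcommand{\Lt}{\widetilde{\Lambda}}
\newcommand{\crho}{\check{\rho}}
\newcommand{\csig}{\check{\sigma}}
\newcommand{\cU}{\check{U}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Null infinity determines spatial infinity and its Carrollian geometry on Ricci flat spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the structure usually postulated at spatial infinity of a four dimensional Ricci flat spacetime follows from a weak condition at null infinity. We start from initial data of any size which approach Euclidean data at any positive rate. No expansion, parity condition or finiteness of the mass is assumed. If the rescaled shear converges, at a polynomial rate, along one future and one past null cone, then the curvature decays like $r^{-3}$ and the metric has an even Beig--Schmidt expansion to first order. The converse also holds. The extended boundary $\Spi$ and its Carrollian geometry then exist, and the gravitational field there is given by an explicit formula in terms of the mass aspect at null infinity. The proof extracts from the nonlinear equations an approximate solution of the flat wave equation, which is used to improve the decay of the curvature step by step.
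\end{abstract}

\tableofcontents

\section{Introduction}

A Ricci flat spacetime can be given more than one boundary at infinity, and each boundary carries its own geometry. Minkowski space provides the model. Its conformal compactification is bounded by two null hypersurfaces $\scri^\pm$ and reduces spatial infinity to a point. Its projective compactification \cite{CG16} opens this point into a copy of de Sitter space $(dS_3,h_{ij})$, but keeps only a sphere of each $\scri^\pm$. In the curved case, Borthwick and Herfray \cite{BH24} showed that a projectively compact Ricci flat metric induces a strong Carrollian geometry on a line bundle over the de Sitter boundary, the \emph{extended boundary} $\Spi$. They left open the relation between this geometry and null infinity.

Mass is an obstruction to projective compactness. Together with Chantreau \cite{BCH25}, the same authors therefore extended the construction to spacetimes which are asymptotically flat at spatial infinity in the sense of \cite{AH78,BS82,AR92}. What is needed there is an expansion
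\begin{equation}\label{BS}
g=\Big(1+\frac{2\Sigma}{\varrho}\Big)\dd\varrho^2+\varrho^2\Big(h_{ij}+\frac{k_{ij}-2\Sigma h_{ij}}{\varrho}\Big)\dd y^i\dd y^j+\dots,\qquad \varrho\to\infty,
\end{equation}
in which $\Sigma$ and $k_{ij}$ are fields on $dS_3$. One usually adds parity conditions in the spirit of Regge and Teitelboim \cite{RT74}.

All of this structure is put in by hand, and a solution of the Cauchy problem has no reason to possess it. There are vacuum data that decay much more slowly than $1/r$ \cite{SW26}, and data whose $1/r$ terms have the wrong parity \cite{Hua10,BGIMW25}. One would like to know which spacetimes have a spatial infinity of the form \eqref{BS}, and whether the asymptotics of Bondi and Sachs at $\scri^\pm$ \cite{BBM62,Sac62} are enough to produce it.

There is much evidence for a link, mostly gathered around Strominger's antipodal matching conjecture \cite{Str14}. If the structure at spatial infinity is assumed, regularity towards null infinity selects one parity of the Weyl tensor and gives the matching \cite{HL92,Tro18,Pra19}. If expansions are assumed at both $\scri^\pm$ and at their ends, they can be matched order by order with expansions of the type \eqref{BS} \cite{CNP23,CGW23,CR26}. Magdy Ali Mohamed, Prabhu and Valiente Kroon \cite{MPV24} start from data with a homogeneous $1/r$ term, and find that the charges at $\scri^\pm$ are finite only under a parity condition. Their analysis is formal, and they point out that a proof requires estimates relating the expansions to actual solutions. Rigorous matching statements are known for linearised gravity \cite{Mas22} and for a large class of wave equations \cite{KK25}. In the other direction, expansions of the data are known to propagate to null infinity \cite{HV20,KK25}.

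In this article we assume no expansion at spatial infinity, and derive one.

\begin{theo*}
Let $(M,g)$ be the development of vacuum data which approach Euclidean data like $r^{-q_0}$, with the corresponding bounds on all derivatives, for some $q_0>0$. Then one future and one past null cone near spatial infinity have an asymptotic shear if and only if $g$ has an expansion \eqref{BS} in which $\Sigma$ and $k_{ij}$ are invariant under the antipodal map of $dS_3$.

In this case the complex mass aspect on $\scri^+$ has a limit $\Ma=\sum_\ell\Ma_\ell$ at spatial infinity, the one on $\scri^-$ has the antipodal limit, and the leading part of the Weyl tensor at spatial infinity is determined by
\[
r^3\Psi_2=\sum_\ell \Ma_\ell(\omega)\,P_\ell(t/r).
\]
\end{theo*}

Here $\Ma_\ell$ is the component in spherical harmonics of degree $\ell$, $P_\ell$ is the Legendre polynomial, and all limits are understood with some polynomial rate. The precise statement is Theorem~\ref{Main}. It contains two further equivalent conditions, one which involves only $\scri^+$ and one which involves only the Cauchy data. Proposition~\ref{Carroll} then relates $\Ma$ to the geometry of $\Spi$.

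The hypothesis at null infinity asks only for the first correction in the Bondi--Sachs expansion, on two cones. It says nothing about the behaviour of the radiation as one moves towards spatial infinity. Moreover $q_0$ may lie far below the value $\frac12$ needed to define the ADM mass. The $1/r$ fall-off, the finiteness of the mass and the parity conditions are all conclusions.

Our strategy is the following. We work in the gauge of Newman and Unti \cite{NU62}, where the solution exists up to null infinity but the error terms in the Bianchi equations do not decay along the cones. We remove the dangerous errors by transporting $\Psi_0$ along the ingoing vector of the frame, and then integrate the \emph{flat} radial equations. This produces a function $\Phi\approx r^3\Psi_2$ which solves the flat wave equation with a source that is smaller than $\Phi$ by a fixed power. An explicit inversion formula bounds the Cauchy data of $\Phi$ by its behaviour on the two cones. The curvature therefore decays faster than was assumed, which improves the source, and the argument can be repeated until the rate $r^{-3}$ is reached.

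Some ingredients are not new. Existence near spatial infinity for slowly decaying data is known in other gauges \cite{She24,KK25}. Luk, Oh and Warnick \cite{LOW26} proved the stability of Minkowski space in the Newman--Unti gauge, and observed that its non-decaying coefficients do not obstruct energy estimates. We need a version normalised on the initial slice, for which we include a proof based on the usual weighted estimates for pairs of Bianchi equations \cite{DHR13}. The scalar wave equation for $\Psi_2$ in the linear theory is classical \cite{Pri72}, and the role of the parity of $P_\ell$ is familiar from \cite{HL92,Tro18,Pra19}.

Section~\ref{sec:review} fixes the gauge and recalls the relevant notions of infinity. In Section~\ref{sec:wave} we construct $\Phi$ and study the flat wave equation. The main theorem is proved in Section~\ref{sec:main}, and the existence statement in Appendix~\ref{app}.

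\section*{Notations}

We use two radial variables $a$, $r$ and an angle $\omega\in S^2$. We write $f=O(w)$ if $f$ and \emph{all} its derivatives by $a\partial_a$, $r\partial_r$ and rotations are bounded by constant multiples of $w$. A bound on $f$ alone is written $|f|\lesssim w$. The same conventions apply to functions of $\omega$ and one radial variable $s$, for which we put $\theta=s\partial_s$. The letter $\eps$ is a positive constant which may decrease from line to line.

A function $f(s,\omega)$ \emph{settles} if $|f-f_\infty(\omega)|\lesssim s^{-\eps}$ as $s\to\infty$, for some $f_\infty$ and $\eps$.

By \emph{interpolation} we mean the following fact: if $f=O(r^\kappa)$ and $|f|\lesssim r^p$, then $f=O(r^{p'})$ for all $p'>p$. It is the standard interpolation inequality on unit cubes in $(\log a,\log r,\omega)$. Applied first along each ray and then to $\theta f$, it shows that a function $f=O(s^\kappa)$ which settles satisfies $f=f_\infty+O(s^{-\eps})$.

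\section{Brief review of null and spatial infinity}\label{sec:review}

\subsection{Basic definitions}

\begin{defi}
A \textbf{vacuum end} is a smooth solution $(\bar g,K)$ of the vacuum constraint equations on $S=\{a\omega\in\R^3: a>R_0,\ \omega\in S^2\}$ whose Cartesian components satisfy, for some $q_0>0$,
\[
\bar g_{ij}-\delta_{ij}=O(a^{-q_0}),\qquad K_{ij}=O(a^{-1-q_0}).
\]
\end{defi}

We denote by $(M,g)$ its maximal globally hyperbolic development and by $W$ the Weyl tensor. On $S$, the electric and magnetic parts of $W$ are, up to sign,
\[
E=\mathrm{Ric}(\bar g)+(\operatorname{tr}K)K-K\cdot K,\qquad B=\operatorname{curl}K .
\]
Throughout we fix $q=\min(q_0/6,1/10)$.

Let $C^+_a$ and $C^-_a$ be the future and past \emph{cones}, generated by the null geodesics that leave the sphere of radius $a$ orthogonally and outwards. We describe the future chart. Extend $a$ so that it is constant on each $C_a^+$, and let $l=\operatorname{grad}a$. Let $\omega$ be constant along $l$, and let $r$ be the affine parameter of $l$ with $r=a$ on $S$. We also put
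\[
t=r-a,\qquad b=2r-a,\qquad x=a/r .
\]
Complete $l$ on $S$ to a null frame $(l,n,m,\bar m)$ with $m$ tangent to the spheres. We take for $m$ the image of a unit dyad $\mathring m$ of the round sphere under the positive symmetric map that sends round orthonormal frames to $\bar g$-orthonormal ones. The frame is then parallel transported along $l$. The past chart is defined in the same way, with the time orientation reversed and $\mathring m$ replaced by its conjugate. With this convention the two frames give the same $\Psi_2$ on $S$.

We use the formalism of Newman and Penrose \cite{NP62}, with their signs. All quantities are regarded as spin weighted functions on $S^2$ and are differentiated with the round connection $\nabla$. Its connection form is subtracted from $\alpha,\beta,\gamma$, which does not alter the form of the equations. We put $\eth=\nabla_{\mathring m}$. Then $2\ethb\eth=\nabla^2$ on functions, and $\ethb\eth-\eth\ethb$ is multiplication by the spin weight. The operator $\ethb$ is injective on positive spin weights, $\eth$ is injective on negative spin weights, and their left inverses preserve all bounds of the form $O(w)$.

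The frame acts by
\[
D=\partial_r,\qquad \Delta=-\partial_a+U\partial_r+\nabla_V,\qquad \delta=\varpi\partial_r+\nabla_\xi .
\]
In this gauge $\rho$ is real, $\tau=\bar\alpha+\beta$, and the Bianchi equations read \cite{NU62}, for $k=0,\dots,3$,
\begin{align}
D\Psi_{k+1}-\bar\delta\Psi_k&=(4-k)\rho\Psi_{k+1}-(4-2k)\alpha\Psi_k-k\lambda\Psi_{k-1},\label{BD}\\
\Delta\Psi_k-\delta\Psi_{k+1}&=k\nu\Psi_{k-1}+\big((4-2k)\gamma-(k+1)\mu\big)\Psi_k\notag\\
&\qquad-\big((4-k)\tau+(2-2k)\beta\big)\Psi_{k+1}+(3-k)\sigma\Psi_{k+2}.\label{BDelta}
\end{align}

\begin{defi}
A cone $C_a^\pm$ has an \textbf{asymptotic shear} if $r^2\sigma$ settles along it. If $r^3\Psi_2$ converges along $C_a^\pm$, its limit $\Psi_2^\pm(a,\omega)$ is the \textbf{complex mass aspect}.
\end{defi}

In a Bondi frame, the real part of $\Psi_2^\pm$ is minus the Bondi mass aspect, up to the usual product of the shear and the news. The imaginary part is the dual mass aspect. It is for $\Psi_2$ that the matching is formulated in \cite{HL92,Pra19}.

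\subsection{The exterior region}

Put $\varphi_k=r^3\Psi_k$. The following quantities vanish in Minkowski space:
\begin{gather*}
\crho=r\rho+1,\qquad \csig=r\sigma,\qquad \cU=x(U+\tfrac12),\\
\Gamma=\big(r\alpha,\ r\beta,\ r\tau,\ r\lambda,\ r\mu+\tfrac12,\ a\gamma,\ a\nu,\ r\xi-\mathring m,\ aV,\ \varpi,\ \cU\big).
\end{gather*}
For $0<\kappa\le 1-q$ we say that $(\mathrm B_\kappa)$ holds in the future (or past) chart if
\[
\varphi_0,\varphi_1,\varphi_2=O(r^\kappa)\ \text{ everywhere},\qquad \varphi_3,\varphi_4=O(r^\kappa)\ \text{ on each region } x\geq c>0 .
\]

\begin{prop}\label{Exterior}
For $R$ large enough, the future chart covers a region $\Reg=\{r\geq a\geq R\}$ of $M$. On this region
\[
\Gamma=O(a^{-q}),\qquad \crho,\csig=O(r^{-q}),
\]
and $(\mathrm B_{1-q})$ holds. The same is true of the past chart.

Moreover, there is a chart $X=(t,r\omega)$ which, for each $c>0$, covers the part of $\{|t|\le(1-c)r\}$ where $r$ is large, and in which $g=\eta+O(r^{-q})$ there. It agrees with the given coordinates on $S$, and differs from the future and past charts by $O(r^{1-q})$.
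\end{prop}

The proof is in Appendix~\ref{app}. From now on we only consider cones with $a\ge R$, and we work in the future chart unless stated otherwise.

Let $\Delta_0=-\partial_a-\frac12\partial_r$. In the coordinates $(a,b,\omega)$ we have $\Delta_0=-\partial_a$ and $D=2\partial_b$, and we put $\partial_t=\frac12D+\Delta_0$. The flat Bianchi equations include
\begin{equation}\label{Flat}
\begin{aligned}
(rD+1)\varphi_1&=\ethb\varphi_0,&\quad (r\Delta_0+1)\varphi_0&=\eth\varphi_1,&\quad r\Delta_0\varphi_2&=\eth\varphi_3,\\
rD\varphi_2&=\ethb\varphi_1,& (r\Delta_0+\tfrac12)\varphi_1&=\eth\varphi_2,& (r\Delta_0-\tfrac12)\varphi_3&=\eth\varphi_4 .
\end{aligned}
\end{equation}
By the injectivity of $\eth$ and $\ethb$, a solution is determined by $\varphi_2$.

Under $(\mathrm B_\kappa)$, the true curvature satisfies the flat Bianchi equations on $x\ge c$, with errors $O(r^{\kappa-q})$ in \eqref{Flat}. On the whole of $\Reg$, equations \eqref{BD} and \eqref{BDelta} give
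\begin{align}
(rD+1-4\crho)\varphi_1&=\ethb\varphi_0+\E\varphi_0,\label{R1}\\
(rD-3\crho)\varphi_2&=\ethb\varphi_1+\E\varphi_0+\E\varphi_1,\label{R2}\\
(r\Delta+1-x^{-1}\mathfrak c)\varphi_0&=\eth\varphi_1+\E\varphi_0+\E\varphi_1+\E\varphi_2.\label{T0}
\end{align}
Here $\mathfrak c=4a\gamma+3\cU=O(a^{-q})$, and each $\E$ is an operator of order at most one in $r\partial_r$ and $\nabla$ with coefficients $O(a^{-q})$. Note that $\crho$ is integrable against $\dd r/r$.

\begin{lemm}\label{Shear}
A cone has an asymptotic shear if and only if $\varphi_0=O(r^{-\eps})$ along it.
\end{lemm}
\begin{proof}
The Sachs equation $D\sigma=2\rho\sigma+\Psi_0$ reads $rD(r^2\sigma)=2\crho\,r^2\sigma+\varphi_0$. If $\varphi_0=O(r^{-\eps})$, integrating it shows that $r^2\sigma$ settles. Conversely, if $r^2\sigma=O(r^{1-q})$ settles, then $rD(r^2\sigma)=O(r^{-\eps})$ by interpolation, and the equation gives the bound on $\varphi_0$.
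\end{proof}

\subsection{Spatial infinity and the extended boundary}

In the chart $X$, put $\varrho=\sqrt{r^2-t^2}$ and $y=X/\varrho\in dS_3$. A \emph{neighbourhood of spatial infinity} is a set of the form $\{\varrho>\varrho_0(y)\}$. Estimates on such a set refer to Cartesian components and are locally uniform in $y$. A tensor is \emph{even} if its Cartesian components are invariant under $X\mapsto-X$.

\begin{defi}\label{EvenSpi}
The spacetime has an \textbf{even spatial infinity} if, after a change of coordinates $X\mapsto X+O(\varrho^{1-\eps})$ on a neighbourhood of spatial infinity, the expansion \eqref{BS} holds with remainder $O(\varrho^{-1-\eps})$, and with smooth $\Sigma$ and $k_{ij}$ that are invariant under $y\mapsto-y$.
\end{defi}

The terms displayed in \eqref{BS} are the ones that enter the construction of $\Spi$ in \cite{BCH25}. The field $\Sigma$ is the obstruction to projective compactness. The field $k_{ij}$ is the coefficient of the Carrollian connection, and the curvature of the corresponding Cartan geometry is its curl $\nabla^h_{[i}k_{j]l}$.

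\section{Reduction to the flat wave equation}\label{sec:wave}

\subsection{Straightening the Bianchi equations}

Multiplied by $x$, the difference between $r\Delta-x^{-1}\mathfrak c$ and $r\Delta_0$ has size $a^{-q}$, and it does not decay along the cones. We remove it by transport.

Let $\Theta(a,b,\omega)$ be the point where the integral curve of $\Delta$ issuing from $b\omega\in S$ meets $C^+_a$. Along these curves $a$ and $x$ decrease, and
\[
a\Delta\log b=2\cU r/b=O(a^{-q}),\qquad a\Delta\omega=aV=O(a^{-q}).
\]
Since $a^{-q}$ is integrable against $\dd a/a$, the map $\Theta$ is a diffeomorphism of $\Reg$. It preserves each cone, and differs from the identity by $O(a^{-q})$ in the coordinates $(\log b,\omega)$.

Let $\Pi$ transport a quantity of spin weight $2$ back to $S$ along these curves, by means of the equation $a\Delta f=\mathfrak c f$. It differs from the round parallel transport between the two end points by a factor $1+O(a^{-q})$. We define $\psi$, $\chi$ and $\Phi$ on $\Reg$ by
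\begin{equation}\label{DefPhi}
\psi=\Pi(\varphi_0\circ\Theta),\qquad (rD+1)\chi=\ethb\psi,\qquad rD\Phi=\ethb\chi,
\end{equation}
with $\chi=\varphi_1$ and $\Phi=\varphi_2$ on $S$. A bound $O(a^{p_1}r^{p_2})$, on $\Reg$ or on a single cone, holds for $\psi$ if and only if it holds for $\varphi_0$.

\begin{prop}\label{Straight}
If $(\mathrm B_\kappa)$ holds, then $\psi-\varphi_0$, $\chi-\varphi_1$ and $\Phi-\varphi_2$ are $O(a^{-q}r^\kappa)$, and
\begin{equation}\label{Wave}
F:=\big(2\Delta_0D-r^{-2}\nabla^2\big)\Phi=O(a^{-q}r^{\kappa-2}).
\end{equation}
\end{prop}
\begin{proof}
The estimate for $\psi-\varphi_0$ follows from the mean value theorem. The next two follow by subtracting \eqref{R1} and \eqref{R2} from \eqref{DefPhi} and integrating from $S$, using $\kappa>0$.

Consider the defects
\[
e_0=(r\Delta_0+1)\psi-\eth\chi,\qquad e_1=(r\Delta_0+\tfrac12)\chi-\eth\Phi .
\]
By construction $\Delta_0\psi=\Pi\big((\Delta\varphi_0-a^{-1}\mathfrak c\varphi_0)\circ\Theta\big)$. Equation \eqref{T0} therefore gives $e_0=O(a^{-q}r^\kappa)$. On $S$ we have $e_1=O(r^{\kappa-q})$, because the flat equations hold there with this error.

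Now $[rD,r\Delta_0]=r\Delta_0+\frac12rD$, and $\chi$ has spin weight one. Hence
\[
rDe_1=\ethb(r\Delta_0+1)\psi-\chi-\eth\ethb\chi=\ethb e_0 ,
\]
so that $e_1=O(a^{-q}r^\kappa)$. Finally $\Delta_0D\Phi=r^{-2}\ethb(r\Delta_0+\frac12)\chi$, which says that $F=2r^{-2}\ethb e_1$.
\end{proof}

\begin{lemm}\label{Cones}
Assume $(\mathrm B_\kappa)$, and that some cone $C^+_{a_0}$ has an asymptotic shear. Then every $C_a^+$ has an asymptotic shear and a complex mass aspect $\Psi_2^+=O(a^\kappa)$. Moreover $\chi=O(a^\kappa x^\eps)$ and
\[
\Phi=\Phi_\infty(a,\omega)+O(a^\kappa x^\eps),\qquad \Phi_\infty=\Psi_2^++O(a^{\kappa-q}).
\]
\end{lemm}
\begin{proof}
The bound on $e_0$ gives $\Delta_0\psi=O(r^{\kappa-1})$. Integrating at fixed $b$ from $a_0$, and using Lemma~\ref{Shear}, we find
\[
\psi=O(b^{-\eps})+O(ab^{\kappa-1})=O(a^\kappa x^\eps),
\]
where we take $\eps\le q$. The same bound holds for $\varphi_0$, so every cone has an asymptotic shear.

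Integrating \eqref{R1}, \eqref{R2} and \eqref{DefPhi} from $S$ shows that $\varphi_1$ and $\chi$ are $O(a^\kappa x^\eps)$. It also shows that $\varphi_2$ and $\Phi$ equal their limits, which are $O(a^\kappa)$, up to $O(a^\kappa x^\eps)$. With these bounds, $\psi-\varphi_0$ and all the terms containing $\E$ or $\crho$ in \eqref{R1} and \eqref{R2} are $O(a^{\kappa-q}x^\eps)$. Thus $\chi-\varphi_1=O(a^{\kappa-q}x^\eps)$ and $\Phi-\varphi_2=O(a^{\kappa-q})$.
\end{proof}

\subsection{The Cauchy data of $\Phi$}

We define functions of $(s,\omega)$, where $s$ is the radius on $S$, by
\[
f_0=\Phi|_S,\qquad f_1=r\partial_t\Phi|_S .
\]
We extend them smoothly to $s>0$ so that they vanish for small $s$. Let $\fe$ be the sum of the even $\ell$ part of $f_0$ and the odd $\ell$ part of $f_1$. Let $\fo$ be the sum of the two remaining parts.

\begin{lemm}\label{Data}
Assume $(\mathrm B_\kappa)$.
\begin{enumerate}
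\item If $s^3(E_{ij},B_{ij})$ settles, then $f_0$ and $f_1$ are of the form $c(\omega)+O(s^{-\eps})+O(s^{\kappa-q})$. If the limit is even in $\omega$, then $\theta\fe$ and $\fo$ are $O(s^{-\eps})+O(s^{\kappa-q})$.
\item If $(\mathrm B_\kappa)$ also holds in the past chart, the data defined in that chart are $(f_0,-f_1)+O(s^{\kappa-q})$.
\end{enumerate}
\end{lemm}
\begin{proof}
In the flat frame, $\Psi_2$ is a constant multiple of $Q_{ij}\omega^i\omega^j$, where $Q=E+iB$ for the appropriate sign of $B$. The flat Bianchi equations give $\partial_tQ=\pm i\operatorname{curl}Q$, with a fixed sign. Thus, up to constant factors and errors $O(s^{\kappa-q})$, we have
\[
f_0=s^3Q_{ij}\omega^i\omega^j,\qquad f_1=s^4(\operatorname{curl}Q)_{ij}\omega^i\omega^j .
\]
The first statement follows by interpolation, since the curl of an even tensor is odd. For the second, the past chart has the same $\Psi_2$ and the opposite $\partial_t$, up to the same errors.
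\end{proof}

\subsection{An inversion formula}

In the coordinates $(t,r)$ the operator in \eqref{Wave} is $\partial_t^2-\partial_r^2-r^{-2}\nabla^2$. We project on spherical harmonics of degree $\ell$ and write $P=P_\ell$. Kirchhoff's formula for $\Phi/r$ then becomes Riemann's formula
\begin{equation}\label{Riemann}
\begin{aligned}
\Phi(a,b)={}&\frac{f_0(a)+f_0(b)}2+\frac12\int_a^b\Big(P(z)f_1(s)-\frac tr P'(z)f_0(s)\Big)\frac{\dd s}s\\
&+\frac14\iint_{a\le a'\le b'\le b}P(z')F(a',b')\,\dd a'\dd b',
\end{aligned}
\end{equation}
where
\[
z=\frac{ab+s^2}{(a+b)s},\qquad z'=1-\frac{2(a'-a)(b-b')}{(a+b)(a'+b')}
\]
both lie in $[0,1]$. Each derivative of $P_\ell$ is bounded on $[-1,1]$ by a polynomial in $\ell$. All the constants below are therefore polynomial in $\ell$. Our functions are smooth in $\omega$, so the estimates can be summed over $\ell$, and we do this without comment.

For $|p|<1$, let $\Os^p$ be the space of functions on $(0,\infty)\times S^2$ which are $O(s^p)$. Consider a function of the form
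\begin{equation}\label{Multiplier}
n(\zeta)=c_0+c_1\zeta+\int_0^1 w(y)\,y^\zeta\,\dd y,
\end{equation}
with $w$ a polynomial. It defines two operators $n(\pm\theta)$, through the rule $y^{\pm\theta}f(s)=f(y^{\pm1}s)$, and these preserve each $\Os^p$. They are multiplicative convolutions, determined by their action on the powers $s^\zeta$ with $|\Re\zeta|<1$. Hence they commute, and identities between the functions $n$ carry over to the operators. Put
\[
n_0(\zeta)=\zeta-P'(1)+\int_0^1P''(y)y^\zeta\dd y,\qquad n_1(\zeta)=1-\int_0^1P'(y)y^\zeta\dd y,
\]
and define
\[
2\B=n_0(\theta)f_0+n_1(\theta)f_1,\qquad 2\check\B=n_0(\theta)f_0-n_1(\theta)f_1,\qquad 2\A=-n_0(-\theta)f_0-n_1(-\theta)f_1 .
\]
These three functions are $O(s)$ near $s=0$. Whether they belong to $\Os^p$ therefore depends only on their behaviour at infinity.

\begin{lemm}\label{Profiles}
If $(\mathrm B_\kappa)$ holds, then in the coordinates $(a,b,\omega)$
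\[
|b\partial_b\Phi-\B(b)|\lesssim b^{\kappa-q}+ab^{\kappa-1},\qquad |a\partial_a\Phi-\A(a)|\lesssim a^{\kappa-q}+ab^{\kappa-1}.
\]
\end{lemm}
\begin{proof}
With $y_1=a/s$ and $y_2=s/b$ we have
\[
z=\frac{y_1+y_2}{1+y_1y_2},\qquad \frac tr=\frac{1-y_1y_2}{1+y_1y_2}.
\]
The kernels $\mathsf k_1=P(z)$ and $\mathsf k_0=-\frac trP'(z)$ are thus smooth functions of $(y_1,y_2)\in[0,1]^2$. When one variable vanishes they reduce to $P$ and $-P'$ of the other. Applying $b\partial_b$ to the first line of \eqref{Riemann} gives
\[
\frac12\theta f_0(b)+\frac12\sum_{j=0,1}\Big(\mathsf k_j(a/b,1)f_j(b)-\int_a^b y_2\,\partial_{y_2}\mathsf k_j\;f_j(s)\frac{\dd s}s\Big).
\]
Setting $y_1=0$ changes each kernel by at most a multiple of $y_1y_2=a/b$. We also extend the integral to $(0,b)$. Since $f_j=O(s^\kappa)$, both changes cost at most a multiple of $ab^{\kappa-1}$, and what remains is $\B(b)$. For $a\partial_a$ we set $y_2=0$ and extend the integral to $(a,\infty)$, at the same cost, and obtain $\A(a)$.

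For the second line of \eqref{Riemann}, note that $|b\partial_bz'|\lesssim a'/b$ and $|a\partial_az'|\lesssim a/b'$. By \eqref{Wave}, its two derivatives are bounded by multiples of
\[
b\int_a^b|F(a',b)|\dd a'+\iint\frac{a'}b|F|\lesssim b^{\kappa-q},\qquad a\int_a^b|F(a,b')|\dd b'+\iint\frac a{b'}|F|\lesssim a^{\kappa-q}.\qedhere
\]
\end{proof}

The next lemma rests on the Legendre transform pair that also inverts the Radon transform.

\begin{lemm}\label{Inversion}
For $|p|<1$ the following are equivalent:
\[
\text{\rm(a) }\ \theta\fe,\ \fo\in\Os^p;\qquad\text{\rm(b) }\ \B,\ \check\B\in\Os^p;\qquad\text{\rm(c) }\ \B,\ \A\in\Os^p .
\]
\end{lemm}
\begin{proof}
For $\Re\zeta>1$, integration by parts gives
\[
n_1(\zeta)=\zeta\int_0^1P(y)y^{\zeta-1}\dd y,\qquad n_0(\zeta)=\zeta(\zeta-1)\int_0^1P(y)y^{\zeta-2}\dd y .
\]
The classical formula for the moments of $P_\ell$ then shows that $(n_0,n_1)=(\zeta\Lt,\Lambda)$ for even $\ell$ and $(n_0,n_1)=(\Lambda,\zeta\Lt)$ for odd $\ell$. Here
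\[
\Lambda(\zeta)=\frac{\prod_{j\text{ odd}}(\zeta-j)}{\prod_{j\text{ even}}(\zeta+j)},\qquad \Lt(\zeta)=\frac{\prod_{j\text{ even}}(\zeta-j)}{\prod_{j\text{ odd}}(\zeta+j)},
\]
with products over $1\le j\le\ell$. The function $\Lt$ is also of the form \eqref{Multiplier}. Indeed, it equals $1-\int_0^1P'(y)y^{\zeta-1}\dd y$ for even $\ell$ and $\int_0^1P(y)y^{\zeta-1}\dd y$ for odd $\ell$, and in each case the polynomial vanishes at $y=0$. Clearly
\[
\Lambda(\zeta)\Lt(-\zeta)=(-1)^\ell .
\]
So $\Lambda(\pm\theta)$ and $\Lt(\pm\theta)$ are automorphisms of $\Os^p$, with bounds polynomial in $\ell$ for them and their inverses. The definitions now read
\begin{equation}\label{BAeo}
\begin{gathered}
2\B=\Lt(\theta)\theta\fe+\Lambda(\theta)\fo,\qquad 2\check\B=(-1)^\ell\big(\Lt(\theta)\theta\fe-\Lambda(\theta)\fo\big),\\
2\A=\Lt(-\theta)\theta\fe-\Lambda(-\theta)\fo .
\end{gathered}
\end{equation}
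The first line shows that (a) and (b) are equivalent. We also read off $\check\B=\Lambda(\theta)\Lt(\theta)\A$, so (b) and (c) are equivalent.
\end{proof}

\section{Spatial infinity from null infinity}\label{sec:main}

We can now give the precise form of our result.

\begin{theo}\label{Main}
For any vacuum end the following are equivalent.
\begin{enumerate}
\item[\rm(i)] Some cone $C^+_{a_1}$ and some cone $C^-_{a_2}$, with $a_1,a_2\ge R$, have an asymptotic shear.
\item[\rm(ii)] Some cone $C^+_{a_1}$, with $a_1\geq R$, has an asymptotic shear, and the complex mass aspect $\Psi_2^+(a,\omega)$, which then exists on every future cone, settles as $a\to\infty$.
\item[\rm(iii)] On $S$, the Cartesian components $a^3E_{ij}$ and $a^3B_{ij}$ settle, and their limits are invariant under $\omega\mapsto-\omega$.
\item[\rm(iv)] The spacetime has an even spatial infinity.
\end{enumerate}
If these hold, all the cones $C_a^\pm$ have an asymptotic shear, and $\Psi_2^\pm=\Ma^\pm(\omega)+O(a^{-\eps})$ with
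\begin{equation}\label{Matching}
\Ma^-(\omega)=\Ma^+(-\omega).
\end{equation}
Moreover $W=W_0+O(\varrho^{-3-\eps})$ near spatial infinity, where $W_0$ is the unique solution of the flat Bianchi equations such that
\begin{equation}\label{Formula}
r^3\Psi_2=\sum_\ell\Ma^+_\ell(\omega)P_\ell(t/r).
\end{equation}
\end{theo}

The proof occupies the next three subsections.

\subsection{Improving the decay of the curvature}

Let us say that a chart has property $(\ast)$ if $(\mathrm B_\kappa)$ holds in it for all $\kappa>0$ and if $\theta\fe,\fo=O(s^{-\eps})$.

\begin{prop}\label{Improve}
Each of {\rm(i)}, {\rm(ii)}, {\rm(iii)} implies that the future chart has property $(\ast)$.
\end{prop}
\begin{proof}
Suppose that $(\mathrm B_\kappa)$ holds, in both charts if we are in case (i). By Proposition~\ref{Exterior} this is true for $\kappa=1-q$.

\smallskip\noindent\textit{Step 1: we have $\theta\fe,\fo\in\Os^p$ whenever $\max(\kappa-q,-\eps)<p<1$.}
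In case (iii) this is Lemma~\ref{Data}. In the other two cases, Lemma~\ref{Cones} and the equation $rD\Phi=\ethb\chi$ give $|b\partial_b\Phi|\lesssim b^{-\eps}$ on a fixed cone. By Lemma~\ref{Profiles} and interpolation, $\B\in\Os^p$.

In case (i) the same holds in the past chart, and Lemma~\ref{Data} turns this into $\check\B\in\Os^p$. In case (ii) we let $b\to\infty$ in the second estimate of Lemma~\ref{Profiles}. With Lemma~\ref{Cones} this gives
\[
|\A-a\partial_a\Psi^+_2|\lesssim a^{\kappa-q}.
\]
Since $\Psi_2^+=O(a^\kappa)$ settles, $a\partial_a\Psi_2^+=O(a^{-\eps})$, and so $\A\in\Os^p$. In both cases Lemma~\ref{Inversion} applies.

\smallskip\noindent\textit{Step 2: if $\theta\fe,\fo\in\Os^p$ with $p>\max(\kappa-q,0)$, then $(\mathrm B_{p'})$ holds for all $p'>p$.}
We have $f_0,f_1=O(s^p)$. The source term in \eqref{Riemann} is bounded by a multiple of
\begin{equation}\label{Source}
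\int_a^b (b')^{\kappa-q-1}\dd b' .
\end{equation}
Hence $|\Phi|\lesssim r^p$, and $\Phi=O(r^{p'})$ by interpolation. Inverting $\ethb$ in \eqref{DefPhi}, we find that $\chi$ and $\psi$ are $O(r^{p'})$, and therefore so is $\varphi_0$. On $S$ we have $\varphi_1=\chi$ and $\varphi_2=\Phi$, so \eqref{R1} and \eqref{R2} give the same bound for $\varphi_1$ and $\varphi_2$ on $\Reg$. On $x\ge c$ the last column of \eqref{Flat} holds up to $O(r^{\kappa-q})$, and gives the bound for $\varphi_3$ and then for $\varphi_4$.

\smallskip
In case (i) both steps apply equally to the past chart. We may thus replace $\kappa$ by any number larger than $\max(\kappa-q,0)$. After finitely many repetitions any $\kappa>0$ is reached. Taking $\kappa<q$ in Step 1 allows a negative $p$.
\end{proof}

\subsection{The Weyl tensor at spatial infinity}

\begin{prop}\label{WeylLimit}
Suppose that the future chart has property $(\ast)$. Then every $C_a^+$ has an asymptotic shear and $\Psi_2^+=\Ma^++O(a^{-\eps})$. On each region $x\ge c$ we have $W=W_0+O(r^{-3-\eps})$, where $W_0$ is given by \eqref{Formula}. The field $W_0$ is even and homogeneous of degree $-3$ on $\{|t|<r\}$.
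\end{prop}
\begin{proof}
Fix $\kappa<q$. By Lemma~\ref{Inversion}, $\B=O(b^{-\eps})$. Lemma~\ref{Profiles} and interpolation then give $rD\Phi=O(r^{-\eps})$ on each cone. By \eqref{DefPhi} the same holds for $\chi$ and $\psi$, hence for $\varphi_0$. So each cone has an asymptotic shear.

We have $\fe=f_\infty(\omega)+O(s^{-\eps})$. Define
\begin{equation}\label{DefM}
\Ma^+_\ell=\frac{f_{\infty,\ell}}{P_\ell(0)}\quad(\ell\text{ even}),\qquad \Ma^+_\ell=\frac{f_{\infty,\ell}}{P'_\ell(0)}\quad(\ell\text{ odd}).
\end{equation}
The denominators are bounded below in absolute value by a multiple of $(1+\ell)^{-1/2}$, so $\Ma^+$ is smooth. By Legendre's equation, $\Phi_*=\sum\Ma_\ell^+P_\ell(t/r)$ solves the flat wave equation. Its data are $\fe=f_\infty$ and $\fo=0$. Applying \eqref{Riemann} and \eqref{Source} to $\Phi-\Phi_*$ gives
\[
|\Phi-\Phi_*|\lesssim a^{-\eps}\qquad\text{on all of }\Reg .
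\]
Let $r\to\infty$ at fixed $a$. Since $P_\ell(1)=1$, Lemma~\ref{Cones} and interpolation give $\Psi_2^+=\Ma^++O(a^{-\eps})$.

On $x\ge c$, Proposition~\ref{Straight} and interpolation give $\varphi_2=\Phi_*+O(r^{-\eps})$. The equations \eqref{Flat} hold there up to $O(r^{\kappa-q})$ and recover the other components from $\varphi_2$. Hence $W=W_0+O(r^{-3-\eps})$, where $W_0$ is a homogeneous solution of the flat Bianchi equations with $\varphi_2=\Phi_*$. Each harmonic of each of its components $\varphi_k$ is a polynomial in $t/r$, so the same formulae define a solution on $\{|t|<r\}$. Since $\Phi_*$ is invariant under $(t,\omega)\mapsto(-t,-\omega)$, the solution $W_0(-X)$ has the same $\Psi_2$ as $W_0(X)$. The two are therefore equal.
\end{proof}

\subsection{From the curvature to the metric}

\begin{prop}\label{Metric}
Suppose that, on a neighbourhood of spatial infinity, $g=\eta+O(\varrho^{-q})$ has curvature $W_0+O(\varrho^{-3-\eps})$, with $W_0$ even and homogeneous of degree $-3$. Then $g$ has an even spatial infinity.
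\end{prop}
\begin{proof}
In this proof $\theta=X^\mu\partial_\mu$ acts on Cartesian components. The linearised curvature of a symmetric tensor $H$ is
\[
\dot R(H)_{\mu\alpha\nu\beta}=\tfrac12\big(\partial_\alpha\partial_\nu H_{\mu\beta}+\partial_\mu\partial_\beta H_{\alpha\nu}-\partial_\mu\partial_\nu H_{\alpha\beta}-\partial_\alpha\partial_\beta H_{\mu\nu}\big).
\]
Contracting with $X^\alpha X^\beta$ gives the identity
\begin{equation}\label{Homotopy}
\theta(\theta+1)(H-\Lie_Y\eta)_{\mu\nu}=-2\dot R(H)_{\mu\alpha\nu\beta}X^\alpha X^\beta,
\end{equation}
valid whenever
\[
\theta(\theta-1)Y_\mu=\theta(H_{\mu\beta}X^\beta)-\tfrac12\partial_\mu(H_{\alpha\beta}X^\alpha X^\beta).
\]
If $H=O(\varrho^{-p})$ with $0<p<1$, this last equation has a solution $Y=O(\varrho^{1-p})$. One inverts $\theta-1$ from infinity and $\theta$ from a fixed hypersurface.

Let $g=\eta+H$ with $H=O(\varrho^{-p})$. Then $\dot R(H)$ is the curvature of $g$ up to $O(\varrho^{-2-2p})$. A change of coordinates $X\mapsto X+Y$ with $Y=O(\varrho^{1-p})$ replaces $H$ by $H-\Lie_Y\eta+O(\varrho^{-2p})$, and it preserves the hypothesis on the curvature. If $p\le\frac12$, the right-hand side of \eqref{Homotopy} is $O(\varrho^{-2p})$, and integrating gives $H-\Lie_Y\eta=O(\varrho^{-3p/2})$. After finitely many such changes we may assume that $\frac12<p<1$. We then have
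\[
\dot R(H)=W_0+O(\varrho^{-3-\eps}),\qquad \dot R\big((\theta+1)H\big)=(\theta+3)\dot R(H)=O(\varrho^{-3-\eps}).
\]
Applying \eqref{Homotopy} to $(\theta+1)H$ and integrating, we find
\[
(\theta+1)H=\Lie_{Y_1}\eta+H_1+O(\varrho^{-1-\eps}),
\]
with $Y_1=O(\varrho^{1-p})$ and $H_1$ homogeneous of degree $-1$. Comparing orders shows that $\dot R(H_1)=0$.

Since $dS_3$ is simply connected, any tensor of degree $-1$ with vanishing linearised curvature is of the form $\Lie_Y\eta$. The second derivatives of $Y$ are $O(\varrho^{-2})$, so $Y=O(\log\varrho)$ after subtracting a Killing field. We can thus absorb $H_1$ into $Y_1$. Solving $\theta Y_2=Y_1$ with $Y_2=O(\varrho^{1-p})$ gives $(\theta+1)(H-\Lie_{Y_2}\eta)=O(\varrho^{-1-\eps})$, that is,
\[
H-\Lie_{Y_2}\eta=H_0+O(\varrho^{-1-\eps}),
\]
with $H_0$ homogeneous of degree $-1$ and $\dot R(H_0)=W_0$.

As $W_0$ is even, the odd part of $H_0$ has vanishing linearised curvature, and we absorb it into $Y_2$ in the same way. The mixed term $2A_i\,\dd\varrho\,\dd y^i$ of the even tensor that remains is cancelled by the Lie derivative of $\eta$ along $\varrho^{-1}A^i\partial_i$, which is even as well. A last change of coordinates, with error $O(\varrho^{-2p})$, brings $g$ to the form \eqref{BS}.
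\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
By Propositions~\ref{Improve} and~\ref{WeylLimit}, each of (i), (ii), (iii) implies both (ii) and (iii). Condition (iii) is invariant under time reversal. It therefore gives property $(\ast)$ in the past chart as well, and so implies (i).

By Lemma~\ref{Data} with $\kappa<q$, the limiting data in the past chart differ from those in the future chart by the sign of $f_1$. Formula \eqref{DefM} then gives $\Ma^-_\ell=(-1)^\ell\Ma^+_\ell$, which is \eqref{Matching}. The time coordinate of the past chart is $-t$, so the two charts produce the same $\Phi_*$ and the same $W_0$. Hence $W=W_0+O(\varrho^{-3-\eps})$ on a full neighbourhood of spatial infinity, and (iv) follows from Proposition~\ref{Metric}.

Conversely, under (iv) the curvature is an even homogeneous tensor of degree $-3$, up to $O(\varrho^{-3-\eps})$. This statement is unaffected by the change of coordinates in Definition~\ref{EvenSpi}, and its restriction to $S$ is (iii).
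\end{proof}

\begin{rema}
The slice $S$ itself need not have a $1/r$ fall-off, as a slowly bending slice of Minkowski space shows. The slice $t=0$ of the new chart does. Its metric has an even $1/r$ term and its second fundamental form has an odd $1/r^2$ term, with remainders smaller by $r^{-\eps}$. In particular its ADM mass is finite.
\end{rema}

\subsection{The geometry of the extended boundary}

Theorem~\ref{Main} provides the expansion from which $\Spi$ is built. The two fields that govern its geometry can now be read off at null infinity.

\begin{prop}\label{Carroll}
Under the conditions of Theorem~\ref{Main}, $\Sigma$ is determined by $\Re\Ma^+$, and $\nabla^h_{[i}k_{j]l}$ is determined by $\Im\Ma^+$. Moreover
\[
\Sigma=0\iff\Re\Ma^+=0,\qquad\qquad \nabla^h_{[i}k_{j]l}=0\iff\Im\Ma^+=0 .
\]
\end{prop}
\begin{proof}
Split $W_0$ into its electric and magnetic parts with respect to $\partial_\varrho$. We use two standard facts \cite{AH78,BS82,AR92}. For fields of degree $-3$, each part solves the flat Bianchi equations separately. Up to non-zero constants and powers of $\varrho$, the two parts are $(\nabla^h_i\nabla^h_j+h_{ij})\Sigma$ and the dual of $\nabla^h_{[i}k_{j]l}$.

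Since $\partial_\varrho$ lies in the plane spanned by the flat $l$ and $n$, the first part has real $\Psi_2$ and the second has imaginary $\Psi_2$. A solution is determined by its $\Psi_2$, so \eqref{Formula} shows that the two parts are injective linear functions of $\Re\Ma^+$ and of $\Im\Ma^+$ respectively. Finally, the kernel of $\nabla_i^h\nabla_j^h+h_{ij}$ consists of the linear functions of $y$. These are odd, whereas $\Sigma$ is even.
\end{proof}

Thus the projectively compact metrics of \cite{BH24} belong to the case $\Re\Ma^+=0$, and the Carrollian geometry of $\Spi$ is flat exactly when the dual mass aspect vanishes at spatial infinity.

Condition (iii) holds for all data with homogeneous leading terms of Regge--Teitelboim parity and remainders smaller by a power. Data with anisotropic leading terms, including terms of the opposite parity, are constructed in \cite{Hua10,BGIMW25}. For such data a single cone decides the matter. This gives, for actual solutions, a dichotomy of the kind found formally in \cite{MPV24}.

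\begin{prop}
Suppose that $a^3(E_{ij},B_{ij})$ settles on $S$. If the limit is even, all the cones $C_a^\pm$ have an asymptotic shear. If it is not even, none of them does.
\end{prop}
\begin{proof}
The first statement is part of Theorem~\ref{Main}. For the second, suppose that one cone, say a future one, has an asymptotic shear. Lemma~\ref{Data} and Step 2 in the proof of Proposition~\ref{Improve} give $(\mathrm B_\kappa)$ for all $\kappa>0$. Taking $\kappa<q$, we get $\theta\fe=O(s^{-\eps})$ and $\fo=c(\omega)+O(s^{-\eps})$.

By \eqref{BAeo}, the $\ell$-th harmonic of $2\B$ tends to $\Lambda(0)c_\ell$, and $\Lambda(0)\ne0$. On the other hand $\B\to0$, by Lemmas~\ref{Cones} and~\ref{Profiles}. Hence $c=0$ and property $(\ast)$ holds. By Proposition~\ref{WeylLimit} the limit is even.
\end{proof}

We close with the limits of these results. They concern four dimensions and the first order of the expansion at spatial infinity. We have not treated limits without a polynomial rate, nor the identification of the cuts of $\Spi$ with those of $\scri^\pm$. Timelike infinity is not controlled by an end of the initial data and would require a different argument.

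\appendix
\section{Proof of Proposition~\ref{Exterior}}\label{app}

\paragraph{The equations.}
Put $T=\log(r/a)$ and $w=\log a$, so that $x=e^{-T}$. In the coordinates $(T,w,\omega)$,
\[
rD=\partial_T,\qquad a\Delta=(1-\tfrac x2+\cU)\partial_T-\partial_w+\nabla_{aV},\qquad r\delta=\varpi\partial_T+\nabla_{r\xi}.
\]
The radial equations of \cite{NU62} become
\begin{align*}
\partial_T\crho&=-\crho+\crho^2+|\csig|^2,&\partial_T\csig&=-\csig+2\crho\csig+r^2\Psi_0,\\
\partial_T(r\alpha)&=\crho\,r\alpha+\bar\csig\,r\beta,&\partial_T(r\beta)&=\crho\,r\beta+\csig\,r\alpha+r^2\Psi_1,\\
\partial_T(r\lambda)&=\crho\,r\lambda+\bar\csig\,r\mu,&\partial_T(r\mu)&=\crho\,r\mu+\csig\,r\lambda+r^2\Psi_2,\\
\partial_T(a\gamma)&=xr^2(\tau\alpha+\bar\tau\beta+\Psi_2),&\partial_T(a\nu)&=xr^2(\tau\lambda+\bar\tau\mu+\Psi_3),\\
\partial_T(r\xi)&=\crho\,r\xi+\csig\,r\bar\xi,&\partial_T(aV)&=xr^2(\tau\bar\xi+\bar\tau\xi),\\
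\partial_T\varpi&=-\varpi-r\tau+\crho\varpi+\csig\bar\varpi,&\partial_T\cU&=-\cU-2\Re(a\gamma)+2x\Re(r\tau\bar\varpi),
\end{align*}
together with the equation for $r\tau=r\bar\alpha+r\beta$. Let $(d_0,d_1,d_2,d_3)=(4q,\,q,\,q,\,-\frac12-q)$, and introduce the weighted unknowns
\[
\G=a^{5q}\big(\Gamma,\ x^{-3q}\crho,\ x^{-3q}\csig\big),\qquad u_k=a^{5q}x^{-d_k}r^2\Psi_k,\qquad v_k=a^{5q}x^{\frac12-d_k}r^2\Psi_{k+1},
\]
for $k=0,\dots,3$. Write $\W=(u,v)$. The equations above, \eqref{BDelta} and \eqref{BD} take the form
\begin{align}
\partial_T\G&=L\G+x^qQ,\label{SysG}\\
(a\Delta+5q-d_k)u_k-x^{1/2}r\delta\,v_k&=a^{-5q}\,\G\cdot u+x^qQ',\label{Sysu}\\
(\partial_T+\tfrac52-k-d_k)v_k-x^{1/2}r\bar\delta\,u_k&=x^qQ'.\label{Sysv}
\end{align}
Here $Q$ is a polynomial in $(\G,\W)$ without constant term, $Q'$ is polynomial in $\G$ and linear in $\W$, and $\G\cdot u$ is bilinear. All coefficients are $O(1)$. The constant matrix $L$ is triangular, and $e^{TL}$ is bounded for $T\ge0$ because its only off-diagonal entries are in the damped equations for $\varpi$ and $\cU$. The damping constants $5q-d_k$ and $\frac52-k-d_k$ are all at least $q$.

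To check the powers of $x$, note that the functions $a^{5q}r^2\Psi_k$ are, in order,
\[
x^{4q}u_0,\qquad x^qu_1,\qquad x^qu_2,\qquad x^{-\frac12-q}u_3,\qquad x^{-1-q}v_3 .
\]
This gives \eqref{SysG}, where $\Psi_4$ does not occur and $r^2\Psi_3$ comes with a factor $x$. In \eqref{Sysu}, the terms with $\gamma$, $\cU$ and $\nu$ make up $\G\cdot u$, since the $d_k$ are non-increasing. The terms with $\mu$ carry a factor $x$, and those with $\tau,\beta,\varpi$ carry $x^{1/2}$. The terms $\sigma\Psi_{k+2}$ carry $x$, $x^{1/2+q}$ and $x^q$ for $k=0,1,2$. In \eqref{Sysv}, the term with $\crho$ carries $x^{3q}$ and the others at least $x^{1/2}$.

\paragraph{Reduction to a priori estimates.}
Let $Z$ range over $\partial_T$, $\partial_w$ and the rotations. On each slice $T=\text{const}$ put
\[
\|f\|_N^2=\sum_{|I|\le N}\int_{w\ge\log R}|Z^If|^2\,\dd w\,\dd\omega .
\]
On $S$, the unknowns and their tangential derivatives are determined by the data and the gauge, and are $O(a^{-q})$ because $q_0\ge6q$. The equations give the same bound for the derivatives in $T$. So the initial norms are finite for each $N$, and for $N=8$ they are at most $\iota=CR^{-q}$.

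The slices are spacelike as long as $\cU$ and $\varpi$ are small. Suppose the norms are bounded on a bounded interval of $T$. After rescaling by $a$, the dyadic pieces of the slices then have uniformly bounded geometry. The local Cauchy theory for the vacuum equations continues the metric by a uniform amount in $T$, and the equations of geodesics and parallel transport continue the gauge. The boundary $a=R$ is an outgoing null hypersurface and needs no boundary condition. Finite speed of propagation justifies the estimates on the non-compact slices. It is therefore enough to prove a priori bounds. The region obtained is a globally hyperbolic development of $\{a>R\}$, and hence part of $M$.

\paragraph{The basic estimate.}
Assume that $\|\G\|_8+\|\W\|_8\le\iota^{1/2}$ on an interval $[0,T_1]$. Apply $Z^I$ to \eqref{Sysu} and \eqref{Sysv}, multiply by the conjugates of $Z^Iu_k$ and $Z^Iv_k$, add, and take real parts. The terms with $\delta$ and $\bar\delta$ combine into $-x^{1/2}\Re\,r\delta(Z^Iv_k\overline{Z^Iu_k})$. Integration over the slice produces the derivative of the energy
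\[
\mathsf E_N=\sum_{k,\,|I|\le N}\int\Big((1-\tfrac x2+\cU)|Z^Iu_k|^2+|Z^Iv_k|^2-2x^{1/2}\Re\big(\varpi Z^Iv_k\overline{Z^Iu_k}\big)\Big)\dd w\,\dd\omega,
\]
which is comparable to $\|\W\|_N^2$. The term $-\partial_w$ contributes a boundary integral with the favourable sign. Every commutator, and every term from the integration by parts, contains either a factor $x^q$ or a factor $a^{-5q}Z^J\G$.

For $N=8$, all factors but one in each product carry at most four derivatives, and are bounded by Sobolev's inequality. So, with $c>0$ depending only on $q$,
\[
\mathsf E_8'+c\,\mathsf E_8\le C(e^{-qT}+\iota^{1/2})\mathsf E_8 .
\]
For $R$ large this gives $\|\W\|_8\lesssim\iota e^{-cT/4}$. Equation \eqref{SysG} gives
\[
\|\G\|_8\lesssim\iota+\int_0^Te^{-qT'}\big(\|\G\|_8+\|\W\|_8\big)\dd T',
\]
and so $\|\G\|_8\lesssim\iota$. This improves the assumption.

\paragraph{Higher derivatives.}
We show by induction on $N\geq 8$, with $R$ now fixed, that $\|\G\|_N$ is bounded and $\|\W\|_N$ decays exponentially in $T$. Insert in $\mathsf E_N$ the weight $\exp(-Aa^{-5q})$, which is bounded above and below. The term $-\partial_w$ then produces an additional damping $5qAa^{-5q}|Z^Iu_k|^2$.

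The error terms without a factor $x^q$ occur only in \eqref{Sysu}, and are of three kinds. Those with $N$ derivatives on $u$ are bounded by $C_Na^{-5q}\sum_{k,I}|Z^Iu_k|^2$, and are absorbed by taking $A$ large. Those with $N$ derivatives on $\G$ contain a factor $Z^Ju$ with $|J|\le1$, which decays exponentially. The remaining ones decay exponentially by the induction hypothesis. Hence, for some $c,c'>0$,
\begin{gather*}
\mathsf E_N'+c\,\mathsf E_N\lesssim e^{-c'T}\big(1+\mathsf E_N+\|\G\|_N^2\big),\\
\|\G\|_N^2\lesssim1+\int_0^Te^{-c'T'}\big(\mathsf E_N+\|\G\|_N^2\big)\dd T' .
\end{gather*}
Gr\"onwall's lemma bounds both quantities, and the first inequality then gives the decay of $\mathsf E_N$.

By Sobolev's inequality, $\G$ and $\W$ are $O(1)$. Undoing the weights, we get $\Gamma=O(a^{-q})$. We also get the bound $O(r^{-q})$ for $\crho$, $\csig$, $r^2\Psi_0$, $r^2\Psi_1$, $r^2\Psi_2$, and for $r^2\Psi_3$, $r^2\Psi_4$ on $x\geq c$. This proves the first part of the proposition.

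\paragraph{The chart $X$.}
In the coordinates $X^+=(t,r\omega)$ of the future chart, the bounds on the frame give $g=\eta+O(r^{-q})$ on $x\ge c$. For large $r$, the local theory extends this chart, with the same bounds, to a thin cone around $S$. The same holds for the past chart $X^-$, in which we now reverse the sign of $t$.

Both charts agree with the given coordinates on $S$, and there their differentials differ by $O(r^{-q})$. By the transformation law of the Christoffel symbols, the second derivatives of the transition map are $O(r^{-1-q})$. Hence $X^+-X^-=O(r^{1-q})$ on the overlap, and we obtain $X$ by joining the two charts with a cut-off function of $t/r$. \qed

\end{document}
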